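\documentclass{llncs}
\usepackage{amsmath,amssymb}
\usepackage{algorithm,algorithmic}
\usepackage{tikz}
\usepackage{fullpage}

\newcommand{\Exp}{\mathbb{E}}
\newcommand{\Mout}{M_{\mathrm{out}}}
\newcommand{\Wings}{\textsc{Wings}}

\title{Maximum Matching in Semi-streaming\\ with One Pass and No Phases}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Konrad, Magniez and Mathieu proved that when the edges of a graph arrive in
uniform random order, a deterministic one-pass {\em semi-streaming} algorithm
with constant update time can beat the factor $1/2$ of the Greedy matching
algorithm. Their expected approximation ratios are $1/2+0.005$ for bipartite
graphs and $1/2+0.00363$ for general graphs.

We give a short, self-contained proof of both results, with the larger ratios
$15/28>1/2+0.035$ and $21/40=1/2+0.025$. We use a different algorithm, which
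applies the same local rule to every edge and does not need to know the length
of the stream. Its analysis consists of one exchange argument and two counting
inequalities.
\end{abstract}

\section{Introduction}

{\bf Streaming.} A semi-streaming algorithm~\cite{fkmsz05} reads the edges of an
$n$-vertex graph sequentially and keeps $O(n\,\mathrm{polylog}\,n)$ bits. It can
remember a few edges per vertex, but it has to forget most of a dense graph.

{\bf Matchings.} The Greedy algorithm accepts each edge whose endpoints are both
unmatched, and so finds a $1/2$ approximation of a maximum matching. Assadi,
Jiang and Xiang~\cite{ajx26} recently proved that no better constant is possible
in one pass over an adversarial order.

{\bf Random order of edge arrivals.} A random order does not improve the
worst-case ratio of Greedy~\cite{df91}. The main theorem of Konrad, Magniez and
Mathieu~\cite[Theorem~1]{kmm} is that $1/2$ can nevertheless be beaten in this
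model. They cut the stream into three phases, one for an initial matching and one
for each end of its augmenting paths of length~$3$. Their analysis has to show
that the initial matching is nearly maximal, and that enough useful edges fall
into each later phase. This takes eight lemmas and a numerical choice of the
phase lengths, and five more lemmas for general graphs. We ask:

{\bf Can the phases, and the analysis that they require, be removed altogether?}

{\bf Other related work.} Gamlath, Kale, Mitrovi\'c and Svensson~\cite{gkms19}
simplified the approach of~\cite{kmm} and obtained $0.512$ for bipartite graphs
and $0.506$ for general graphs. Their proof combines a sparsity bound for the
graph that Greedy leaves after a prefix, a subroutine for augmenting paths, and a
case distinction on the size of the prefix matching. Larger ratios are due to
Konrad~\cite{k18} ($0.539$, bipartite), Farhadi et al.~\cite{fhmrr20} (almost
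$3/5$, bipartite, and almost $6/11$, general), Bernstein~\cite{b20} (almost
$2/3$), and Assadi and Behnezhad~\cite{ab21} (above $2/3$). Farhadi, Hajiaghayi
and Mahdavi~\cite{fhm26} recently reached $1-\epsilon$ with a randomized
algorithm. All of these algorithms give a special role to a prefix of the stream,
and they extract their matching from stored edges at the end. In the online
model, where decisions are final, randomized algorithms with two or three phases
also beat $1/2$ on random order~\cite{gs17,fly26}.

{\bf Our results.} We answer the question positively. We reprove the one-pass
results of~\cite{kmm} with an algorithm that, like theirs, is deterministic, uses
$O(n\log n)$ bits and has $O(1)$ update time; see Figure~\ref{fig:results}. Our
bounds hold for every graph, with no additive error term. They are smaller than
the best ratios listed above, since our aim is a simple proof. We do not treat
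the two-pass results of~\cite{kmm}.

\begin{figure}[ht]
\small
\begin{center}
\begin{tabular}{|l|l|l|}
\hline
 & Konrad, Magniez and Mathieu & This paper \\
\hline
bipartite graphs & $1/2+0.005$ &
  $15/28>1/2+0.035$ (\textbf{Theorem~\ref{thm:bip}}) \\
general graphs & $1/2+0.00363$ &
  $21/40=1/2+0.025$ (\textbf{Theorem~\ref{thm:gen}}) \\
number of edges & given in advance & not needed \\
\hline
\end{tabular}
\caption{Expected ratios of deterministic one-pass algorithms with constant
update time on random order.\label{fig:results}}
\end{center}
\end{figure}

{\bf Techniques.} Besides a maximal matching, our algorithm keeps a few
{\em wings}, that is, edges between a matched and an unmatched vertex. It
augments as soon as an arriving edge and a wing form the ends of an augmenting
path of length~$3$. This rule is adapted from the second pass of an algorithm of
Kale and Tirodkar~\cite{kt17}, where it improves a maximal matching computed
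beforehand. We apply it from the first edge on, and we drop a wing when its
unmatched endpoint becomes matched.

The key step is to inspect the algorithm at a {\em random time}, and to ask what
each edge of a maximum matching would do if it arrived at that time. On average,
at most half of these edges would change the memory content. If the output is
close to a $1/2$ approximation, then most of the others must be blocked by wings,
so there are many wings. But then many optimal edges would complete an augmenting
path, and such an edge is at least as likely to do so when it really arrives.

Two ingredients have counterparts in~\cite{kmm}: moving one optimal edge within
the stream (their Lemma~3), and counting optimal edges that a maximal matching
covers twice (their Lemma~4). Stopping at a random time and exchanging a test
element with a sample element are familiar from leave-one-out arguments in
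learning~\cite{hw95} and in geometric optimization~\cite{gw01}. To our knowledge,
their use to analyze a matching algorithm without phases is new.

{\bf Extension to general graphs.} In a general graph, a wing and an optimal edge
may close a triangle instead of an augmenting path. As in~\cite{kt17}, we deal
with this by allowing a second wing at a vertex. The probabilistic part of the
proof stays the same.

{\bf Outline.} Section~\ref{sec:prelim} fixes notation and
Section~\ref{sec:algo} describes the algorithm. Section~\ref{sec:random} analyzes
it on random order, first for bipartite graphs and then for general graphs.

\section{Preliminaries}\label{sec:prelim}

Throughout, $G=(V,E)$ is a simple graph with $n$ vertices and $m$ edges. For
$F\subseteq E$, let $V(F)$ be the set of endpoints of edges of $F$, and let
$\deg_F(v)$ count the edges of $F$ at $v$.

Given a matching $M$, a vertex $v$ is {\em matched} if $v\in V(M)$, and then
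$M(v)$ denotes its mate. The other vertices are {\em free}. An edge is {\em full}
if both of its endpoints are matched. A {\em $3$-augmenting path} is a path
$u,v,M(v),x$ whose ends $u\neq x$ are free.

We fix a maximum matching $M^*$, call its edges {\em optimal}, and put
$\mu=|M^*|$. Since optimal edges are disjoint, a set $C$ of vertices meets at
most $|C|$ of them.

The stream is in {\em random order} if it is a uniformly random permutation of
$E$. An algorithm has {\em expected approximation ratio} $c$ if its output
$\Mout$ satisfies $\Exp|\Mout|\ge c\mu$ for every input graph. As in~\cite{kmm},
the {\em update time} bounds the time spent on each edge, and also the time spent
before and after the stream.

\section{Greedy with Wings on any Order}\label{sec:algo}

The {\em state} of Algorithm~\ref{algo:wings} between two arrivals is a pair
$(M,W)$, where $M$ is a matching and the edges of $W$ are called {\em wings}. We
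take $\lambda=1$ for bipartite graphs and $\lambda=2$ for general graphs.

\begin{algorithm}[H]\small
\caption{$\Wings(\lambda)$\label{algo:wings}}
\begin{algorithmic}[1]
\STATE $M\gets\varnothing$, $W\gets\varnothing$
\FOR{each arriving edge $e$}
  \IF{both endpoints of $e$ are free}
    \STATE add $e$ to $M$
  \ELSIF{$e=uv$ with $u$ free and $v$ matched}
    \IF{$W$ contains an edge $M(v)x$ with $x\neq u$}
      \STATE replace the edge $vM(v)$ of $M$ by $uv$ and $M(v)x$
             \label{line:augment}
    \ELSIF{$\deg_W(u)<\lambda$ and $\deg_W(v)<\lambda$}
      \STATE $W\gets W\cup\{e\}$ \label{line:store}
    \ENDIF
  \ENDIF
  \STATE delete all full edges from $W$ \label{line:clean}
\ENDFOR
\RETURN $\Mout\gets M$
\end{algorithmic}
\end{algorithm}

In every state, each wing joins a matched vertex to a free vertex, so
Line~\ref{line:augment} is a valid augmentation. Matched vertices stay matched,
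and every edge has a matched endpoint once it has been processed.

We store, in arrays, the mate and the at most $\lambda$ wings of each vertex.
This takes $O(n\log n)$ bits, and the arrays can be initialized
lazily~\cite[Exercise~2.12]{ahu74}. An arrival matches at most two new vertices,
and Line~\ref{line:clean} deletes exactly their wings. Hence the update time is
$O(1)$.

\begin{definition}[Active and Augmenting Edges]
An edge $e\in E$ is {\em active} in a state if processing $e$ in that state would
change $(M,W)$. It is {\em augmenting} if this would increase $|M|$. Both notions
apply whether or not $e$ has already arrived.
\end{definition}

Augmenting edges are active, and processing an augmenting edge makes it full. An
edge that is neither augmenting nor full has exactly one matched endpoint.

\begin{lemma}\label{lem:once}
An edge that is active when it arrives is not active in any later state.
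\end{lemma}

\begin{proof}
Such an edge becomes full or a wing. A wing leaves $W$ only by becoming full, and
a full edge stays full and is never active. It remains to see that a wing is
never active. Adding it to $W$ again changes nothing, so we only have to check
that two wings never form a $3$-augmenting path with an edge of $M$.
Line~\ref{line:store} creates no such path, because it is reached only if the
test for such a path has failed. A change of $M$ creates none either, because
each new edge of $M$ has a newly matched endpoint, which loses all its wings in
Line~\ref{line:clean}. \qed
\end{proof}

\section{One-pass Matching on Random Order}\label{sec:random}

The random order is used only in Subsection~\ref{sec:time}.
Subsections~\ref{sec:bip} and~\ref{sec:gen} then count vertices in a single
state. Given a state, we write
\begin{align*}
X &= \text{the number of active optimal edges},\\
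Y &= \text{the number of augmenting optimal edges},\\
Z &= \text{the number of full optimal edges}.
\end{align*}

\subsection{A Lemma on the State at a Random Time}\label{sec:time}

For the analysis, insert a marker $\star$ into the stream, at one of the $m+1$
possible places chosen uniformly and independently. The result is a uniformly
random ordering of $E\cup\{\star\}$. The algorithm ignores the marker.

\begin{lemma}\label{lem:time}
The state at the marker satisfies
\[
\Exp X\le \frac{\mu}{2},\qquad
\Exp Y\le 2\,\Exp|\Mout|-\mu,\qquad
\Exp Z\le 2\,\Exp|\Mout|-\mu .
\]
\end{lemma}

\begin{proof}
Let $D$ be the number of optimal edges that are full at the end of the stream.
Every other optimal edge has one endpoint in $V(\Mout)$, so
$D\le 2|\Mout|-\mu$. Since $Z\le D$, the third inequality follows.

Now fix $e\in M^*$. Exchanging $e$ with $\star$ splits the orderings of
$E\cup\{\star\}$ into pairs
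\[
\pi=\sigma_1\,\star\,\sigma_2\;e\;\sigma_3
\qquad\text{and}\qquad
\pi'=\sigma_1\;e\;\sigma_2\,\star\,\sigma_3 ,
\]
where $\sigma_1,\sigma_2,\sigma_3$ are possibly empty sequences of edges.

If $e$ is active at the marker of $\pi$, then it is active on arrival in $\pi'$.
By Lemma~\ref{lem:once}, it is then not active at the marker of $\pi'$. Thus $e$
is active at the marker in at most one ordering of each pair. Summing over $e$
gives $\Exp X\le\mu/2$.

Next, if $e$ is augmenting at the marker of one ordering of a pair, then it is
augmenting on arrival in the other. For the marker of $\pi$ this is clear, as
both states are produced by $\sigma_1$. If $e$ is augmenting at the marker of
$\pi'$, then by Lemma~\ref{lem:once} its earlier arrival changed nothing. The
state at this marker is therefore the one produced by $\sigma_1\sigma_2$, which
is the state in which $e$ arrives in $\pi$. Consequently,
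\[
\Pr[e\text{ is augmenting at }\star]
\le\Pr[e\text{ is augmenting on arrival}]
\le\Pr[e\text{ is full at the end}].
\]
Summing over $e$ gives $\Exp Y\le\Exp D\le 2\,\Exp|\Mout|-\mu$. \qed
\end{proof}

\subsection{Bipartite Graphs}\label{sec:bip}

A wing has two effects on optimal edges, shown in Figure~\ref{fig:wing}. Each
effect gives one inequality.

\begin{figure}[ht]
\begin{center}
\begin{tikzpicture}[
  free/.style={circle,draw,inner sep=2pt},
  matched/.style={circle,draw,fill=black,inner sep=2pt}]
\node[free,label=below:{$u$}]       (u) at (0,0)   {};
\node[matched,label=below:{$v$}]    (v) at (2.5,0) {};
\node[matched,label=below:{$M(v)$}] (w) at (5,0)   {};
\node[free,label=below:{$x$}]       (x) at (7.5,0) {};
\draw[dashed]      (u) -- node[above] {$\in M^*$} (v);
\draw[ultra thick] (v) -- node[above] {$\in M$}   (w);
\draw              (w) -- node[above] {$\in W$}   (x);
\end{tikzpicture}
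\caption{The wing can keep the optimal edges at $M(v)$ and at $x$ out of $W$. In
return, it makes $uv$ augmenting. Solid vertices are matched.\label{fig:wing}}
\end{center}
\end{figure}

\begin{lemma}\label{lem:bip}
If $G$ is bipartite, then every state of $\Wings(1)$ satisfies
$3\mu\le 4|M|+X+2Y+3Z$.
\end{lemma}

\begin{proof}
An optimal edge that is neither active nor full meets $V(W)$, since otherwise
Line~\ref{line:store} would add it to $W$. Hence
\begin{equation}\label{eq:bip1}
\mu\le 2|W|+X+Z .
\end{equation}
Let $U$ be the set of matched vertices whose mate has a wing. As $\lambda=1$, we
have $|U|=|W|$. An edge $uv$ with $u$ free and $v\in U$ is augmenting: the wing
$M(v)x$ has $x\ne u$ because $G$ has no triangle. So an optimal edge that is
neither augmenting nor full meets $V(M)\setminus U$, and
\begin{equation}\label{eq:bip2}
\mu\le 2|M|-|W|+Y+Z .
\end{equation}
Adding Inequality~\ref{eq:bip1} to twice Inequality~\ref{eq:bip2} cancels $|W|$
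and gives the claim. \qed
\end{proof}

The main theorem follows by taking expectations.

\begin{theorem}\label{thm:bip}
On every bipartite graph whose edges arrive in random order, $\Wings(1)$ has
expected approximation ratio $\frac{15}{28}>\frac12+0.035$. It is deterministic,
makes one pass, uses $O(n\log n)$ bits and has $O(1)$ update time.
\end{theorem}

\begin{proof}
The resource bounds were shown in Section~\ref{sec:algo}. Apply
Lemma~\ref{lem:bip} to the state at the marker. By $|M|\le|\Mout|$ and
Lemma~\ref{lem:time},
\[
3\mu\le 4\,\Exp|\Mout|+\frac{\mu}{2}+5\bigl(2\,\Exp|\Mout|-\mu\bigr),
\]
that is, $14\,\Exp|\Mout|\ge\frac{15}{2}\mu$. \qed
\end{proof}

\subsection{Extension to General Graphs}\label{sec:gen}

Bipartiteness was used only to ensure $x\neq u$. We now take $\lambda=2$ and
count only the wings for which this is guaranteed.

\begin{definition}[Good Wing]
A wing $vx$, with $v$ matched and $x$ free, is {\em good} if $M(v)x\notin M^*$.
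\end{definition}

\begin{lemma}\label{lem:gen}
For any graph $G$, every state of $\Wings(2)$ satisfies
$4\mu\le 6|M|+X+3Y+4Z$.
\end{lemma}

\begin{proof}
Since $M^*$ is a matching, a wing that is itself optimal is good. For the same
reason, of two wings with a common endpoint at least one is good. Indeed, for
wings $vx,vx'$ the pairs $M(v)x$ and $M(v)x'$ are not both in $M^*$, and for
wings $vx,v'x$ the pairs $M(v)x$ and $M(v')x$ are not both in $M^*$.

Let $U$ be the set of matched vertices whose mate has a good wing. Each of these
mates has at most two wings, so the good wings have at most $3|U|$ endpoints in
total. An optimal edge that is neither active nor full is a wing or has an
endpoint with two wings. In both cases it meets a good wing. Hence
\begin{equation}\label{eq:gen1}
\mu\le 3|U|+X+Z .
\end{equation}
An optimal edge $uv$ with $u$ free and $v\in U$ is augmenting: a good wing
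$M(v)x$ has $vx\notin M^*$, and thus $x\neq u$. So an optimal edge that is
neither augmenting nor full meets $V(M)\setminus U$, and
\begin{equation}\label{eq:gen2}
\mu\le 2|M|-|U|+Y+Z .
\end{equation}
Adding Inequality~\ref{eq:gen1} to three times Inequality~\ref{eq:gen2} gives the
claim. \qed
\end{proof}

\begin{theorem}\label{thm:gen}
On every graph whose edges arrive in random order, $\Wings(2)$ has expected
approximation ratio $\frac{21}{40}=\frac12+0.025$. It is deterministic, makes one
pass, uses $O(n\log n)$ bits and has $O(1)$ update time.
\end{theorem}

\begin{proof}
We argue as for Theorem~\ref{thm:bip}, with Lemma~\ref{lem:gen} in place of
Lemma~\ref{lem:bip}. This gives
\[
4\mu\le 6\,\Exp|\Mout|+\frac{\mu}{2}+7\bigl(2\,\Exp|\Mout|-\mu\bigr),
\]
that is, $20\,\Exp|\Mout|\ge\frac{21}{2}\mu$. \qed
\end{proof}

\end{document}
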